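\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dive}{div}

\title[Universality in Euclidean Domains]{Universality of Steady Euler Flows in Euclidean Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove a Nash embedding theorem for steady ideal fluids: every real-analytic steady Euler flow on a closed real-analytic Riemannian manifold is the restriction, to an isometrically embedded invariant submanifold, of a steady Euler flow in a bounded Euclidean domain with impermeable boundary. In the analytic category, this removes the freedom in the choice of metric on which the known embedding theorems for steady Euler flows depend. It also characterizes the non-vanishing flows that occur. They include all analytic time-periodic flows, suspensions, and Reeb flows. We then show that every polynomial flow on a sphere, coupled with a fast rotation, occurs in a convex domain arbitrarily close to a ball, with a velocity field that is polynomial on the whole space. All of our solutions also solve the steady Navier-Stokes equations for every viscosity.
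\end{abstract}
\maketitle

\section{Introduction}

We study the steady equations of an unforced incompressible fluid in a domain $\Omega\subset\R^n$ with impermeable boundary:
\begin{equation}\label{STEADY}
\left\{
\begin{aligned}
-\nu\Delta u+u\cdot\nabla u+\nabla p&=0 &&\text{in }\Omega\\
\dive u&=0 &&\text{in }\Omega\\
u\cdot\vec n&=0 &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
The case $\nu=0$, that of the Euler equations, is our main concern. We say that $u$ \textit{realizes} a vector field $X$ on a manifold $M$ if there is an embedding $Z\colon M\to\Omega$ with
\[
dZ(X)=u\circ Z.
\]
The submanifold $Z(M)$ is then invariant, and the fluid particles on it move according to the flow of $X$. Throughout, closed manifolds are connected and ``analytic'' means real-analytic.

Which dynamics an ideal fluid can contain is the subject of the universality program begun by Tao in \cite{T1,T2,T3}. For steady flows the central result is due to Cardona, Miranda, Peralta-Salas, and Presas \cite{CMPP}. They prove that every geodesible flow on a closed manifold, and in particular the suspension of every time-periodic flow, is realized by a steady Euler flow on a sphere of high dimension. Cardona \cite{Ca} constructs non-vanishing steady flows in every homotopy class on odd-dimensional manifolds. Torres de Lizaur \cite{TdL} embeds a dense set of finite-dimensional flows in the phase space of the time-dependent equations. In all of these results on the Euler equations the Riemannian metric is one of the unknowns, and it is built to fit the dynamics.

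Much less is known when the metric is Euclidean. In $\R^3$, Beltrami fields can have periodic streamlines of any link type \cite{EP}. They can simulate Turing machines on a non-compact invariant set \cite{CMP}, and their renormalized return maps can approximate any area-preserving diffeomorphism of the disc \cite{BFP}. These results use the linear equation $\operatorname{curl}u=\lambda u$, which is special to three dimensions. Abe, Sato, and Xie \cite{ASX} point out that the existence and the topology of steady flows for the flat metric in dimensions $n\geq4$ are largely unexplored. They prove a rigidity theorem for $(-1)$-homogeneous flows and contrast it with the flexibility that a variable metric provides. This leaves open the problem that we address here: are the steady Euler equations still universal when the metric is required to be Euclidean?

We answer this question affirmatively for analytic flows. We use the following class of solutions, which plays in even dimensions the role that Beltrami fields play in $\R^3$. We identify $\R^{2m}$ with $\C^m$, and we write $\partial f=(\partial_{z_1}f,\dots,\partial_{z_m}f)$ for a holomorphic function $f$.

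\begin{definition}
A vector field $u$ on an open subset of $\C^m$ is a \textbf{holomorphic vortex} if
\[
u(z)=\beta\big(iz+\overline{\partial f(z)}\big)
\]
for some real number $\beta\neq0$ and some holomorphic function $f$.
\end{definition}

Such a field is harmonic, and its convective term is a gradient. It therefore solves the differential equations in \eqref{STEADY} for all $\nu$ at once. Our main theorem says that holomorphic vortices contain every analytic steady Euler flow of every closed manifold, together with its metric.

\begin{theorem}\label{MAIN}
Let $(M,g)$ be a closed analytic Riemannian manifold of dimension $d$. Let $X$ be an analytic vector field on $M$ such that
\begin{equation}\label{EULERM}
\nabla^g_XX+\nabla^gq=0
\end{equation}
for some function $q$. Put $n=2d(3d+11)$. Then there exist a bounded domain $\Omega\subset\R^n$ with analytic boundary, a holomorphic vortex $u$ defined near $\overline\Omega$, and an analytic isometric embedding $Z\colon(M,g)\to\Omega$ such that
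\begin{enumerate}
\item $u$ solves \eqref{STEADY} for every $\nu\geq0$, with a pressure $p$ independent of $\nu$;
\item $dZ(X)=u\circ Z$ and $p\circ Z=q$.
\end{enumerate}
\end{theorem}

The field $X$ may have zeros, and it need not be divergence free. If one is interested only in the dynamics, the metric $g$ can be removed from the statement.

\begin{corollary}\label{IFF}
Let $X$ be a non-vanishing analytic vector field on a closed analytic manifold $M$. The following are equivalent.
\begin{enumerate}
\item $X$ is realized, through an analytic embedding, by an analytic steady Euler flow on some analytic Riemannian manifold.
\item There is an analytic $1$-form $\eta$ on $M$ such that $\eta(X)>0$ and $\iota_Xd\eta$ is exact.
\item $X$ is realized, through an analytic embedding, by an analytic steady Euler flow in a bounded Euclidean domain, tangent to the boundary.
\end{enumerate}
\end{corollary}

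The forms in (2) are the \textit{strongly adapted} forms of Tao \cite{T1}. He shows that their existence characterizes the non-vanishing flows that embed in a potential well, and that some flows admit none. Corollary \ref{IFF} says that flatness of the metric creates no further obstruction for fluids. In particular we obtain the Euclidean counterpart, for analytic flows, of the universality theorem of \cite{CMPP}.

\begin{corollary}\label{UNIV}
Each of the following is realized by a steady Euler flow in a bounded Euclidean domain, tangent to the boundary:
\begin{enumerate}
\item the field $\partial_t+Y(t,x)$ on $\Sph^1\times M$, for any analytic time-periodic vector field $Y$ on a closed manifold $M$;
\item the suspension of any analytic diffeomorphism of a closed manifold;
\item the Reeb field of any analytic contact form on a closed manifold.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{MAIN} rests on the fact that invariance of $Z(M)$ prescribes $\partial f$ along $Z(M)$. The compatibility condition for these data involves only the metric and the Liouville form that $Z$ induces on $M$. Both can be prescribed using Nash's embedding theorem, which is also the tool Tao uses for potential wells in \cite{T1}. Analytic continuation then gives a flow near $Z(M)$, and it remains to enclose this flow by an invariant wall. For this we slow $X$ down and let $Z(M)$ approach a real submanifold of $\C^m$. In the limit the head pressure has a transversally nondegenerate minimum along that submanifold, and a nearby level set serves as the wall.

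The domain produced in this way is a tube around $M$, so its topology depends on $M$. Our second theorem shows that complicated dynamics requires neither a complicated domain nor singularities outside of it.

\begin{theorem}\label{CONVEX}
Let $Y$ be a polynomial vector field tangent to the unit sphere $\Sph^{d-1}\subset\R^d$, where $d\geq2$. There exists $m$ with the following property. For every sufficiently small $\varepsilon>0$ there are a polynomial holomorphic vortex $u_\varepsilon$ on $\C^m$ and a bounded, strictly convex domain $\Omega_\varepsilon$ with analytic boundary such that
\begin{enumerate}
\item $u_\varepsilon$ solves \eqref{STEADY} in $\Omega_\varepsilon$ for every $\nu\geq0$;
\item $u_\varepsilon$ realizes the field $\partial_\theta+\varepsilon Y$ on $\Sph^1\times\Sph^{d-1}$ inside $\Omega_\varepsilon$.
\end{enumerate}
The degree of $u_\varepsilon$ is bounded independently of $\varepsilon$. As $\varepsilon\to0$, the field $u_\varepsilon$ converges to the rigid rotation $iz$, and $\partial\Omega_\varepsilon$ converges smoothly to a round sphere.
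\end{theorem}

Here $\Sph^1=\R/2\pi\mathbb Z$. If $\varepsilon=1/(2\pi j)$ for a large integer $j$, the $j$-th return map to $\{\theta=0\}$ is exactly the time-one map of $Y$. An approximation argument then reaches every closed manifold.

\begin{corollary}\label{DENSE}
Let $X$ be a smooth vector field on a closed manifold $M$, and let $\ell\geq1$ be an integer. There are vector fields $X'$ arbitrarily $C^\ell$-close to $X$ with the following property. For all sufficiently small $\varepsilon>0$, the field $\partial_\theta+\varepsilon X'$ is realized, through a $C^{\ell+1}$ embedding, by a polynomial flow in a convex domain as in Theorem \ref{CONVEX}.
\end{corollary}

Let us state the limits of these results. The exact realization theorems require analytic data, and for smooth flows we obtain only approximation or, in the Anosov case, topological equivalence. The metric is fixed, but the domain depends on the flow, so we do not settle the corresponding question on a flat torus or a round sphere. Finally, when $\nu>0$ our solutions are tangent to the wall but do not vanish there. They should be viewed as flows driven by a sliding boundary.

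\section{Holomorphic Vortices}

For $a,b\in\C^m$ we write $a\cdot b=\sum_ja_jb_j$. This product is complex bilinear, and the Euclidean inner product is $\re(\bar a\cdot b)$. The symbol $\nabla$ denotes the real gradient. If $V$ is a vector field and $Z$ is a map into $\C^m$, we abbreviate $VZ=dZ(V)$.

For $m=1$, the next lemma is the classical fact that a potential flow may be added to a planar flow of constant vorticity; see \cite{W}. The Hamiltonian structure of steady flows in even dimensions, and its relation to plurisubharmonic functions, go back to Ginzburg and Khesin \cite{GK}.

\begin{lemma}\label{VORTEX}
Let $f$ be holomorphic, and set
\[
u=iz+\overline{\partial f},\qquad H=\tfrac12|z|^2-\im f,\qquad p=2H-\tfrac12|u|^2.
\]
Then
\[
\dive u=0,\qquad \Delta u=0,\qquad u\cdot\nabla u+\nabla p=0,\qquad u=i\nabla H.
\]
Consequently, for all $\beta\in\R$ and $\nu\geq0$, the pair $(\beta u,\beta^2p)$ solves \eqref{STEADY} in any domain bounded by a regular level set of $H$.
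\end{lemma}

\begin{proof}
The Cauchy-Riemann equations give $\nabla\re f=\overline{\partial f}$ and $\nabla\im f=i\,\overline{\partial f}$. Hence $u=i\nabla H$, so $u$ is tangent to the level sets of $H$. Moreover, $u=iz+\nabla\re f$ is the sum of a rigid rotation and the gradient of a harmonic function. It is therefore harmonic and divergence free.

Let $J$ denote multiplication by $i$. Since a Hessian is symmetric, the Jacobian matrix of $u$ satisfies $Du-(Du)^T=2J$. The convective term is therefore
\[
(Du)u=(Du)^Tu+2iu=\nabla\big(\tfrac12|u|^2-2H\big).\qedhere
\]
\end{proof}

Now let $V$ be a vector field on a manifold $M$, and let $Z\colon M\to\C^m$ be smooth. With $u$ as in Lemma \ref{VORTEX}, the relation $VZ=u\circ Z$ is equivalent to
\begin{equation}\label{JET}
\partial f\circ Z=P,\qquad\text{where }P:=\overline{VZ-iZ}.
\end{equation}
If \eqref{JET} holds, then $P\cdot dZ=d(f\circ Z)$ is exact. The following identity explains the geometric meaning of this condition.

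\begin{lemma}\label{FORM}
Let $G$ be the pullback of the Euclidean metric under $Z$, and let $\lambda=\im(\bar Z\cdot dZ)$. Then
\[
P\cdot dZ=G(V,\cdot)-\lambda+\frac i2\big(\iota_Vd\lambda+d|Z|^2\big).
\]
\end{lemma}

\begin{proof}
Write $Z=A+iB$ with $A$ and $B$ real. Then $\lambda=A\cdot dB-B\cdot dA$ and $d\lambda=2\sum_jdA_j\wedge dB_j$. It follows that
\[
\overline{VZ}\cdot dZ=G(V,\cdot)+\frac i2\,\iota_Vd\lambda,\qquad
\bar Z\cdot dZ=\frac12\,d|Z|^2+i\lambda.
\]
Since $P=\overline{VZ}+i\bar Z$, the identity follows.
\end{proof}

For analytic maps close to a real embedding, exactness of $P\cdot dZ$ is also sufficient. We need this with a parameter.

\begin{lemma}[From $P$ to $f$]\label{EXTEND}
Let $M$ be a closed analytic manifold. Let $Z_\delta,P_\delta\colon M\to\C^m$ and $F_\delta\colon M\to\C$ be jointly analytic in $(x,\delta)$ for real $\delta$ near $0$, and suppose that
\[
P_\delta\cdot dZ_\delta=dF_\delta.
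\]
Suppose that $Z_0$ is an embedding of $M$ into $\R^m$, with image $\Lambda$. Then there are a neighborhood $U\subset\C^m$ of $\Lambda$ and functions $f_\delta$ on $U$, jointly holomorphic in $(z,\delta)$ for small $\delta$, such that for small real $\delta$
\[
Z_\delta(M)\subset U,\qquad \partial f_\delta\circ Z_\delta=P_\delta.
\]
If in addition $P_0=iZ_0$ and $F_0=\frac i2Z_0\cdot Z_0$, then the function $H_0=\frac12|z|^2-\im f_0$ satisfies
\begin{equation}\label{MINIMUM}
H_0(z_0+h)=|\im h^\top|^2+\tfrac12|h^\perp|^2+O(|h|^3),
\end{equation}
uniformly for $z_0\in\Lambda$. Here $h=h^\top+h^\perp$ is the complexification of the orthogonal splitting $\R^m=T_{z_0}\Lambda\oplus(T_{z_0}\Lambda)^\perp$.
\end{lemma}

\begin{proof}
Let $M_\C$ be a complexification of $M$; see \cite{WB}. By compactness, $Z_\delta$, $P_\delta$, and $F_\delta$ extend holomorphically to a neighborhood of $M\times\{0\}$ in $M_\C\times\C$. Given $(z,\delta)$, consider the following equation for $x\in M_\C$:
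\begin{equation}\label{PROJ}
(z-Z_\delta(x))\cdot dZ_\delta(x)=0.
\end{equation}
Let $x_0\in M$. At $(x,z,\delta)=(x_0,Z_0(x_0),0)$, the Jacobian of the left side with respect to $x$ is, in local coordinates, the matrix $-\partial_jZ_0\cdot\partial_kZ_0$. This matrix is invertible because $Z_0$ is a real immersion.

Fix a distance on $M_\C$. The holomorphic implicit function theorem and compactness give $r,r'>0$, independent of $x_0$, with the following property. Whenever $|z-Z_0(x_0)|<r'$ and $|\delta|<r'$, Equation \eqref{PROJ} has exactly one solution within distance $r$ of $x_0$. This solution is holomorphic in $(z,\delta)$ and lies within $r/2$ of $x_0$. Since $Z_0$ is an embedding, we may shrink $r'$ so that points of $M$ whose images are within $2r'$ of each other are within $r/2$ of each other. The local solutions then agree on overlaps. They define a holomorphic map $x=\pi_\delta(z)$ on the $r'$-neighborhood $U$ of $\Lambda$. For small $\delta$ we have $|Z_\delta-Z_0|<r'$ on $M$, and uniqueness gives $\pi_\delta(Z_\delta(x))=x$ for $x\in M$.

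Define
\[
f_\delta(z)=F_\delta(x)+P_\delta(x)\cdot\big(z-Z_\delta(x)\big),\qquad x=\pi_\delta(z).
\]
At a point $z=Z_\delta(x)$ with $x\in M$, the factor $z-Z_\delta(x)$ vanishes. Hence at that point
\[
df_\delta=(dF_\delta-P_\delta\cdot dZ_\delta)\circ d\pi_\delta+P_\delta\cdot dz=P_\delta\cdot dz.
\]
This proves the first claim.

For the second claim put $\xi(z)=z-Z_0(\pi_0(z))$. The hypotheses on $P_0$ and $F_0$ persist on $M_\C$ by analytic continuation, so $f_0=\frac i2(z\cdot z-\xi\cdot\xi)$. Therefore
\[
H_0=|\im z|^2+\tfrac12\re(\xi\cdot\xi).
\]
Linearizing \eqref{PROJ} gives $\xi(z_0+h)=h^\perp+O(|h|^2)$. Thus
\[
H_0(z_0+h)=|\im h^\top|^2+|\im h^\perp|^2+\tfrac12\big(|\re h^\perp|^2-|\im h^\perp|^2\big)+O(|h|^3),
\]
which is \eqref{MINIMUM}.
\end{proof}

\section{Realization of Analytic Flows}

We use the analytic isometric embedding theorem in the following form.

\begin{theorem*}[Nash \cite{N}, Greene-Jacobowitz \cite{GJ}]
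Every closed analytic Riemannian manifold of dimension $d$ has an analytic isometric embedding into $\R^N$, where $N=d(3d+11)/2$.
\end{theorem*}

\subsection{The Embedding}

By Lemma \ref{FORM}, we should look for an isometric embedding whose Liouville form is dual to the velocity, up to an exact form. This is possible once the velocity is slow enough.

\begin{lemma}[From $X$ to $Z$]\label{EMBED}
Let $(M,g)$ and $X$ be as in Theorem \ref{MAIN}. There are isometric embeddings $Z_\delta\colon M\to\C^{2N}$, functions $F_\delta\colon M\to\C$, and real numbers $\varepsilon(\delta)$, all jointly analytic for real $\delta$ near $0$, with the following properties.
\begin{enumerate}
\item $\varepsilon(0)=0$, and $\varepsilon(\delta)>0$ for $\delta>0$.
\item $Z_0$ is real, and $F_0=\frac i2Z_0\cdot Z_0$.
\item The map $P_\delta=\overline{\varepsilon(\delta)XZ_\delta-iZ_\delta}$ satisfies $P_\delta\cdot dZ_\delta=dF_\delta$.
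\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=g(X,\cdot)$ and $\Pi=q+\frac12g(X,X)$. Equation \eqref{EULERM} is equivalent to
\begin{equation}\label{BERNOULLI}
\iota_Xd\eta=-d\Pi.
\end{equation}
In particular, $\Pi$ is analytic.

Let $a\colon(M,g)\to\R^N$ be an analytic isometric embedding, so that $\eta=Xa\cdot da$. Let $g_1$ be the pullback of the Euclidean metric under the map $Xa\colon M\to\R^N$. Choose a constant $K$ so large that $Kg-g_1$ is positive definite. Let $e\colon M\to\R^N$ be an analytic isometric embedding for the metric $Kg-g_1$. For $K\delta^2<1$ define
\[
\rho=\sqrt{1-K\delta^2},\qquad \varepsilon=2\rho\delta,\qquad
Z_\delta=\big(\rho\,a-i\delta\,Xa,\ \delta\,e\big).
\]
The real part of the first block is $\rho a$, so $Z_\delta$ is an embedding. Its induced metric is
\[
\rho^2g+\delta^2g_1+\delta^2(Kg-g_1)=g.
\]
Its Liouville form is
\[
\lambda=\rho\delta\,\big(Xa\cdot da-a\cdot d(Xa)\big)=\varepsilon\eta-\rho\delta\,d(a\cdot Xa).
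\]
We apply Lemma \ref{FORM} with $V=\varepsilon X$ and use \eqref{BERNOULLI}. This gives $P_\delta\cdot dZ_\delta=dF_\delta$, where
\[
F_\delta=\rho\delta\,a\cdot Xa+\frac i2\big(|Z_\delta|^2-\varepsilon^2\Pi\big).
\]
At $\delta=0$ we have $Z_0=(a,0)$, and (2) follows.
\end{proof}

\subsection{The Invariant Domain}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Take $Z_\delta$, $P_\delta$, and $F_\delta$ from Lemma \ref{EMBED}. Since $\varepsilon(0)=0$ and $Z_0$ is real, we have $P_0=iZ_0$. Both parts of Lemma \ref{EXTEND} therefore apply, with $m=2N$ and $n=2m=2d(3d+11)$. Let $f_\delta$ be the resulting functions, and set $H_\delta=\frac12|z|^2-\im f_\delta$.

For small $r$, the closed $r$-neighborhood of $\Lambda$ lies in $U$. Each of its points can be written uniquely as $z_0+h$, where $z_0\in\Lambda$, $|h|\leq r$, and $h$ is orthogonal to $T_{z_0}\Lambda$ in $\R^{n}$. The last condition means that $\re h^\top=0$. For such $h$, the quadratic term in \eqref{MINIMUM} is at least $\frac12|h|^2$. After decreasing $r$, Taylor's theorem gives
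\[
\frac{\partial H_0}{\partial|h|}\geq\frac{|h|}2\quad\text{for }0<|h|\leq r,
\qquad\text{and hence}\qquad H_0\geq\frac{r^2}4\quad\text{for }|h|=r.
\]
Set $c=r^2/8$, and choose $r_1\in(0,r)$ such that $H_0<c$ for $|h|\leq r_1$.

As $\delta\to0$, we have $H_\delta\to H_0$ in $C^1$ on the closed neighborhood, and $Z_\delta\to Z_0$ uniformly. We may therefore fix $\delta>0$ so small that $Z_\delta(M)\subset\{|h|<r_1\}$ and
\[
H_\delta<c\ \text{ for }|h|\leq r_1,\qquad
\frac{\partial H_\delta}{\partial|h|}>0\ \text{ for }r_1\leq|h|\leq r,\qquad
H_\delta>c\ \text{ for }|h|=r.
\]
Each normal ray then meets the level set $\{H_\delta=c\}$ exactly once in this neighborhood, and does so transversally. Hence
\[
\Omega=\{|h|<r\}\cap\{H_\delta<c\}
\]
is a bounded domain containing $Z_\delta(M)$. Its boundary is a regular level set of the analytic function $H_\delta$.

Put $Z=Z_\delta$ and $u=\varepsilon(\delta)^{-1}(iz+\overline{\partial f_\delta})$. By Lemma \ref{VORTEX}, $u$ solves \eqref{STEADY} in $\Omega$ for every $\nu$. By \eqref{JET} with $V=\varepsilon(\delta)X$, we have $dZ(X)=u\circ Z$. Finally, since $Z$ is isometric, the component of the convective term tangent to $Z(M)$ is $dZ(\nabla^g_XX)$. Thus $p\circ Z$ and $q$ have the same gradient, and they agree after a constant is added to $p$.
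\end{proof}

\begin{proof}[Proof of Corollary \ref{IFF}]
It is clear that (3) implies (1).

Suppose that (1) holds, with velocity $u$, pressure $p$, and embedding $Z$. Let $u^\flat$ be the $1$-form dual to $u$. The Euler equations read $\iota_udu^\flat=-d(p+\frac12|u|^2)$. The form $\eta=Z^*u^\flat$ is analytic, and $\eta(X)=|u\circ Z|^2>0$. Moreover, $\iota_Xd\eta$ is the pullback of an exact form. This proves (2).

Suppose that (2) holds. Let $g_0$ be any analytic metric on $M$. One exists because $M$ embeds analytically in a Euclidean space \cite{Gr}. Let $Tv=v-\eta(v)X/\eta(X)$ be the projection onto $\ker\eta$ along $X$, and define
\[
g(v,v')=\frac{\eta(v)\eta(v')}{\eta(X)}+g_0(Tv,Tv').
\]
This is an analytic Riemannian metric with $g(X,\cdot)=\eta$. Since $\iota_Xd\eta$ is exact, \eqref{BERNOULLI} holds for some $\Pi$. Hence \eqref{EULERM} holds, and Theorem \ref{MAIN} gives (3).
\end{proof}

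\section{Examples of Realizable Flows}

In this section we prove Corollary \ref{UNIV} and record some consequences. For smooth flows we use two standard facts. First, a closed smooth manifold has a compatible analytic structure, in which analytic maps and tensor fields are $C^\infty$-dense; see \cite{Gr}. Second, Anosov systems are structurally stable \cite{An}: a $C^1$-small perturbation of an Anosov diffeomorphism is topologically conjugate to it, and a $C^1$-small perturbation of an Anosov vector field is orbit equivalent to it.

\subsection{Flows with a Cross-Section}

In cases (1) and (2) of Corollary \ref{UNIV}, the manifold fibers analytically over a circle with coordinate $t$, and the vector field satisfies $dt(X)=1$. The closed form $\eta=dt$ satisfies condition (2) of Corollary \ref{IFF}. This proves both cases.

Taking $Y$ independent of $t$, we see that every analytic flow on a closed manifold is a factor of a Euclidean steady Euler flow restricted to an invariant submanifold. By approximation, the realizable fields are $C^\infty$-dense among all smooth time-periodic vector fields. Likewise, every Anosov diffeomorphism is topologically conjugate to a return map of such a restricted flow. The ambient dimension in these statements depends only on the dimension of the manifold.

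\subsection{Reeb and Geodesic Flows}

The Reeb field $X$ of a contact form $\eta$ is defined by $\eta(X)=1$ and $\iota_Xd\eta=0$. Case (3) of Corollary \ref{UNIV} therefore follows from Corollary \ref{IFF} as well. In particular, the geodesic flow on the unit tangent bundle of any closed analytic Riemannian manifold of dimension at least two is realized exactly. For a closed hyperbolic surface this takes place in a bounded domain of $\R^{120}$. Approximating the contact form shows that every smooth contact Anosov flow is realized up to orbit equivalence.

\subsection{Flows with Stagnation Points}

Theorem \ref{MAIN} also applies when $X$ has zeros. Suppose that $X$ is an analytic gradient field, or a curl eigenfield on a closed analytic three-manifold. Then $\iota_Xd\eta=0$ for $\eta=g(X,\cdot)$, so \eqref{EULERM} holds with $q=-\frac12g(X,X)$. For instance, every ABC flow, together with its flat three-torus, lies isometrically inside a steady solution of the unforced Navier-Stokes equations.

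\section{Universality near Rigid Rotation}

We now prove Theorem \ref{CONVEX}. The function $f$ must be small on a whole ball, so Lemma \ref{EXTEND} is not available and we construct $f$ explicitly. Write $S=\Sph^{d-1}$, and let $g$ be the round metric. For a real vector-valued map $\phi$, let $d\phi\cdot d\phi$ denote the pullback of the Euclidean metric.

The following lemma replaces Nash's theorem. It uses the standard equivariant maps of the sphere, as in the work of do Carmo and Wallach \cite{dCW}.

\begin{lemma}\label{COMPLETE}
For every polynomial map $Y\colon S\to\R^d$ there are a real vector-valued polynomial map $Y'$ and constants $C,c\geq0$ such that, on $S$,
\[
|Y|^2+|Y'|^2=C,\qquad dY\cdot dY+dY'\cdot dY'=c\,g.
\]
\end{lemma}

\begin{proof}
Let $E=(E_1,\dots,E_J)$ be an $L^2(S)$-orthonormal basis for the restrictions to $S$ of the real polynomials of degree at most $\deg Y$. Composing $E$ with an element of $O(d)$ multiplies $E$ by an orthogonal matrix. Hence $|E|^2$ and $dE\cdot dE$ are $O(d)$-invariant. The first is therefore constant, and the second is a constant multiple of $g$. Write $Y=AE$ for a constant matrix $A$, choose $\mu>\|A\|^2$, and set $Y'=(\mu I-A^TA)^{1/2}E$. The two sums in the statement equal $\mu|E|^2$ and $\mu\,dE\cdot dE$.
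\end{proof}

Fix $Y$ as in Theorem \ref{CONVEX} and $Y'$ as in Lemma \ref{COMPLETE}. We regard both as fixed polynomials on $\R^d$. Write $\eta=Y\cdot dx$, and write $\dot a=da(Y)$ for the derivative of a map $a$ along $Y$. Define
\[
b=\big(x-\tfrac i2Y,\ \tfrac12Y'\big).
\]
On $S$ we have $x\cdot Y=0$, and hence $x\cdot dY=-\eta$. It follows that $|b|^2$ is constant on $S$, that $b$ induces the metric $(1+c/4)g$, and that
\[
\im(\bar b\cdot db)=\eta.
\]
Choose an integer $k\geq1$ that bounds the degrees of $Y$, $Y'$, $\dot Y$, and $\dot Y'$. For parameters $s,t>0$ we define four frequencies and four amplitudes:
\[
\begin{aligned}
k_0&=k, & a_0&=(s\,\bar b,\ t\,Y),\\
k_1&=k+1, & a_1&=(s\,b,\ \sqrt2\,t\,Y'),\\
k_2&=k+2, & a_2&=t\,Y,\\
k_3&=2k+2, & a_3&=s.
\end{aligned}
\]
Our embedding of $\Sph^1\times S$ is
\[
Z=(w,\zeta_0,\zeta_1,\zeta_2,\zeta_3),\qquad
w=e^{i\theta}(1,x)\in\C^{1+d},\qquad \zeta_j=e^{-ik_j\theta}a_j(x).
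\]
It is an embedding because $w$ alone is one. The dimension $m$ of the target depends only on $Y$.

\begin{lemma}\label{PARAM}
For every sufficiently small $\varepsilon>0$ there are $s,t,\tau>0$ with
\[
s^2=\varepsilon+O(\varepsilon^2),\qquad t=O(\varepsilon),\qquad \tau=1+O(\varepsilon),
\]
such that the field $V=\tau(\partial_\theta+\varepsilon Y)$ and the map $P=\overline{VZ-iZ}$ satisfy $P\cdot dZ=0$. Moreover, if $P_j$ denotes the block of $P$ corresponding to $\zeta_j$, then $\sum_jP_j\cdot\zeta_j$ is constant on $\Sph^1\times S$.
\end{lemma}

\begin{proof}
Put $\kappa_j=\tau k_j+1$. The blocks of $P$ are
\begin{equation}\label{BLOCKS}
\begin{aligned}
P_w&=e^{-i\theta}\big(\tau\varepsilon\,(0,Y)-i(\tau-1)(1,x)\big),\\
P_j&=e^{ik_j\theta}v_j,\qquad v_j:=\tau\varepsilon\,\overline{\dot a_j}+i\kappa_j\,\overline{a_j}.
\end{aligned}
\end{equation}
Since $|x|=1$ and $x\cdot Y=0$, we have
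\begin{equation}\label{PDZ}
P\cdot dZ=\tau\varepsilon\,\eta+2(\tau-1)\,d\theta+\sum_jv_j\cdot da_j-i\Big(\sum_jk_j\,v_j\cdot a_j\Big)d\theta.
\end{equation}

We compute the sums. Lemma \ref{COMPLETE} and the identities $k_0+k_2=2k_1$ and $k_0^2+k_2^2=2k_1^2+2$ give
\begin{equation}\label{MOMENTS}
\sum_j|a_j|^2=A_0,\qquad \sum_jk_j|a_j|^2=A_1,\qquad \sum_jk_j^2|a_j|^2=A_2+2t^2|Y|^2.
\end{equation}
Here $A_0,A_1,A_2$ are constant on $S$, and each is a fixed linear combination of $s^2$ and $t^2$. The forms $\lambda_j=\im(\overline{a_j}\cdot da_j)$ are
\[
\lambda_0=-s^2\eta,\qquad \lambda_1=s^2\eta,\qquad \lambda_2=\lambda_3=0.
\]
The contributions of $b$ and $\bar b$ to the next sum are complex conjugates of each other, so
\[
\sum_j\overline{\dot a_j}\cdot da_j=\gamma\,\eta,\qquad \gamma:=(2+c/2)s^2+2ct^2.
\]
We also have the general identities
\[
\overline{a_j}\cdot da_j=\tfrac12d|a_j|^2+i\lambda_j,\qquad
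\overline{\dot a_j}\cdot a_j=\tfrac12d|a_j|^2(Y)-i\lambda_j(Y).
\]
Combining these with \eqref{MOMENTS}, we obtain
\begin{align*}
\sum_jv_j\cdot da_j&=\tau(\varepsilon\gamma-s^2)\,\eta,\\
\sum_jv_j\cdot a_j&=i(\tau A_1+A_0),\\
-i\sum_jk_j\,v_j\cdot a_j&=\tau(2t^2-\varepsilon s^2)|Y|^2+\tau A_2+A_1.
\end{align*}
The middle line shows that $\sum_jP_j\cdot\zeta_j$ is constant. Inserting the other two lines in \eqref{PDZ} gives
\[
P\cdot dZ=\tau(\varepsilon+\varepsilon\gamma-s^2)\,\eta+\Big(\tau(2t^2-\varepsilon s^2)|Y|^2+\tau(2+A_2)-(2-A_1)\Big)d\theta.
\]
This vanishes if we choose, in order,
\[
s^2=\frac{\varepsilon}{1-\varepsilon(2+c/2+c\varepsilon)},\qquad
t^2=\frac{\varepsilon s^2}2,\qquad
\tau=\frac{2-A_1}{2+A_2}.
\]
The stated sizes follow from these formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CONVEX}]
Fix the parameters as in Lemma \ref{PARAM}. We use $(w,\zeta_0,\dots,\zeta_3)$ also as coordinates on $\C^m$, and we write $w=(w_0,w')\in\C\times\C^d$. For a polynomial $\phi$ on $\R^d$ of degree at most $\ell$, let
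\[
\phi^{[\ell]}(w)=w_0^\ell\,\phi(w'/w_0).
\]
This is a homogeneous holomorphic polynomial, and $\phi^{[\ell]}\circ Z=e^{i\ell\theta}\phi(x)$.

The maps $a_j$ and $v_j$ are polynomials of degree at most $k$, with coefficients of size $O(\sqrt\varepsilon)$. Since $k\leq k_j$, we may define
\[
f_1=\sum_{j=0}^3\zeta_j\cdot v_j^{[k_j]}(w).
\]
Then $\partial_{\zeta_j}f_1\circ Z=P_j$, and $f_1\circ Z$ is constant by Lemma \ref{PARAM}.

It remains to correct the derivative in $w$. By \eqref{BLOCKS} and homogeneity, the error has the form
\[
R:=P_w-\partial_wf_1\circ Z=e^{-i\theta}\big(r_0(x),r'(x)\big).
\]
Here $r_0$ and $r'$ are polynomials of degree at most $2k$, with coefficients of size $O(\varepsilon)$. Moreover,
\[
r'\cdot dx+i(r_0+r'\cdot x)\,d\theta=R\cdot dw=P\cdot dZ-d(f_1\circ Z)=0.
\]
Thus, on $S$, the vector $r'$ is a complex multiple of $x$, and $r'\cdot x=-r_0$. We conclude that
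\[
R=e^{-i\theta}r_0(x)\,(1,-x).
\]

The quadratic form $Q(w)=w_0^2-w'\cdot w'$ vanishes on the image of $Z$, and $\partial_wQ\circ Z=2e^{i\theta}(1,-x)$. Define
\[
f_2=\frac1{2s}\,\zeta_3\,r_0^{[2k]}(w)\,Q(w).
\]
Since $\zeta_3\circ Z=s\,e^{-i(2k+2)\theta}$, we get $\partial_wf_2\circ Z=R$ and $\partial_{\zeta_j}f_2\circ Z=0$. Therefore $f=f_1+f_2$ satisfies \eqref{JET} with $V=\tau(\partial_\theta+\varepsilon Y)$. The holomorphic vortex
\[
u_\varepsilon=\tau^{-1}\big(iz+\overline{\partial f}\big)
\]
then satisfies $dZ(\partial_\theta+\varepsilon Y)=u_\varepsilon\circ Z$.

The polynomial $f$ has degree at most $2k+3$. Its coefficients are $O(\sqrt\varepsilon)$, because $s$ is comparable to $\sqrt\varepsilon$. Hence $u_\varepsilon\to iz$, and $H=\frac12|z|^2-\im f$ converges to $\frac12|z|^2$ with all derivatives on the ball $\{|z|\leq3\}$. For small $\varepsilon$, the set
\[
\Omega_\varepsilon=\{|z|<3\}\cap\{H<2\}
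\]
is therefore a strictly convex domain bounded by a regular level set of $H$. Its boundary converges smoothly to the sphere $\{|z|=2\}$. Since $|Z|^2=2+O(\varepsilon)$, the image of $Z$ lies in $\Omega_\varepsilon$. Lemma \ref{VORTEX} completes the proof.
\end{proof}

The passage from polynomial fields on spheres to arbitrary manifolds follows the approximation scheme of Torres de Lizaur \cite{TdL}. It uses the persistence theorem of Hirsch, Pugh, and Shub \cite[Theorem 4.1]{HPS}: if a closed invariant submanifold is $r$-normally hyperbolic for a smooth vector field, then every sufficiently $C^r$-close vector field has an invariant $C^r$ submanifold. This submanifold converges to the original one in $C^r$ as the perturbation tends to zero.

\begin{proof}[Proof of Corollary \ref{DENSE}]
Embed $M$ in a sphere $S$, and identify a neighborhood of $M$ with a disc bundle in its normal bundle. Lift $X$ horizontally using a metric connection, and subtract $K$ times the radial field of the fibers. A cutoff extends the result to a smooth field $Y_0$ on $S$. Along $M$, the linearized flow of $Y_0$ contracts the fibers at the rate $K$, while its tangential rates do not depend on $K$. For large $K$, the submanifold $M$ is therefore $(\ell+1)$-normally hyperbolic.

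Approximate $Y_0$ in $C^{\ell+1}$ by a polynomial map $\widetilde Y$, and set $Y=\widetilde Y-(\widetilde Y\cdot x)x$. This is a polynomial field tangent to $S$ and $C^{\ell+1}$-close to $Y_0$. By persistence, there is an embedding of $M$ into $S$ that is $C^{\ell+1}$-close to the original one and whose image is invariant under $Y$. The pullback $X'$ of $Y$ under this embedding is $C^\ell$-close to $X$. Now apply Theorem \ref{CONVEX} to $Y$, and restrict $Z$ to the product of $\Sph^1$ with the invariant submanifold.
\end{proof}

\begin{remark}
In a bounded three-dimensional domain, an analytic steady Euler flow that is tangent to the boundary and has non-constant head pressure is integrable, by Arnold's structure theorem \cite{AK}. The flows of Theorem \ref{CONVEX} have head pressure $2\tau^{-2}H$, which is strictly convex in $\Omega_\varepsilon$. If we choose $X$ in Corollary \ref{DENSE} to contain a hyperbolic horseshoe, the horseshoe persists for $X'$, and the fluid flow has positive topological entropy. Thus nested convex Bernoulli hypersurfaces do not prevent chaos in high dimensions, even arbitrarily close to rigid rotation in a ball.
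\end{remark}

\end{document}
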